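\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}
\newcommand{\pf}[1]{\par\medskip\noindent\textbf{Proof of #1.}\ }

\title{A sharp negative mass theorem for closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\Delta$-mass of a closed surface compares the regularized trace of $\Delta^{-1}$ with that of the round sphere of equal area. Okikiolu proved that on an orientable surface of positive genus, its minimum over each conformal class is negative. We show that on every closed surface other than the sphere, orientable or not, this minimum is less than $-\min\{\ell/48,c_0\}$. Here $\ell$ is the least energy of a non-zero integral cohomology class and $c_0>0$ is an absolute constant. The number $1/48$ is optimal in every genus, and for orientable surfaces a bound linear in $\ell$ holds for all $\ell$. We also show that the minimum of the $\Delta$-mass over all metrics on a closed surface is attained, decreases strictly under connected sum, and equals $(1-\log H)/4\pi+o(1)$ as the genus $H$ tends to infinity.
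\end{abstract}

\maketitle

\head{Section 1. Introduction.}

Throughout, $M$ is a closed connected surface, not necessarily orientable, and $H=1-\chi(M)/2$. Thus $H$ is the genus when $M$ is orientable. A metric $g$ on $M$ has area element $dA$, area $A$, Gaussian curvature $K$ and non-negative Laplacian $\Delta$. Its Green's function $G$ and Robin constant $m$ are determined by
\[
\Delta_pG(p,q)=\delta_q-\frac1A,\qquad \int_M G(p,q)\,dA(p)=0,
\]
\[
G(p,q)=-\frac1{2\pi}\log d(p,q)+m(p)+o(1)\qquad\text{as }q\to p.
\]
The regularized trace of $\Delta^{-1}$ is $\int m\,dA$. Comparison with the round sphere of area $A$ gives the \emph{$\Delta$-mass} of [Ok2], [Ok3],
\[
\M(g)=\frac{\trace\Delta_g^{-1}-\trace\Delta_{S^2,A}^{-1}}A
=\frac1A\int_M m\,dA+\frac{1+\log\pi-\log A}{4\pi}.\tag{1.1}
\]
We write $X$ for $M$ together with a conformal class, $\M(X)$ for the infimum of $\M(g)$ over that class, and $\M_*(M)$ for the infimum over all metrics on $M$. Morpurgo [Mor] showed that $\M_*(S^2)=0$. Our starting point is the following result, which was obtained first for tori in [Ok2].

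\begin{stmt}{Theorem (Okikiolu [Ok3])}
If $M$ is orientable and $H\ge1$, then $\M(X)<0$, and $\M(X)$ is attained by a smooth metric.
\end{stmt}

To say how negative the mass is, we use the conformal invariant
\[
\ell(X)=\inf\Big\{\int_M|\alpha|^2\,dA:\ \alpha\text{ is a closed, non-exact $1$-form with integer periods}\Big\},
\]
with $\ell=\infty$ if there is no such form. For a Riemann surface this is the squared length of the shortest period of the Jacobian, studied by Buser and Sarnak [BS].

\begin{stmt}{Theorem 1}
\textup{(Quantitative negative mass theorem.)} There are absolute constants $c_0,C_0>0$ with the following property. If $M$ is not the sphere, then for every conformal class on $M$ the value $\M(X)$ is attained by a smooth metric, and
\[
\M(X)<-\min\Big\{\frac{\ell(X)}{48},\,c_0\Big\}.\tag{1.2}
\]
If in addition $M$ is orientable, then
\[
\M(X)\le C_0-\frac{\ell(X)}{32}.\tag{1.3}
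\]
In particular $\M(X)\le-c_1\ell(X)$ for all Riemann surfaces of positive genus, with an absolute constant $c_1>0$.
\end{stmt}

\begin{stmt}{Theorem 2}
\textup{(Sharpness.)} In each genus $H\ge1$ there are Riemann surfaces $X_j$ with $\ell(X_j)\to0$ and $\M(X_j)/\ell(X_j)\to-1/48$.
\end{stmt}

For tori, the estimates of [Ok2] already give a bound of the form $-c\,\ell$, with a small constant $c$. In higher genus the argument of [Ok3] gives only the sign. Next we let the conformal class vary.

\begin{stmt}{Theorem 3}
\textup{(Topology lowers the mass.)} On every closed surface $M$, the infimum $\M_*(M)$ is attained by a smooth metric. If $M''$ is not the sphere, then
\[
\M_*(M'\#M'')<\M_*(M').
\]
\end{stmt}

\begin{stmt}{Theorem 4}
\textup{(The least mass in large genus.)} Every metric on a closed surface satisfies
\[
4\pi\M(g)\ge1-2\log\big(\sqrt{H+1}+2\big).\tag{1.4}
\]
This is asymptotically exact: as $H\to\infty$, for orientable and non-orientable surfaces alike,
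\[
4\pi\M_*(M)=1-\log H+o(1).
\]
\end{stmt}

\begin{stmt}{Corollary 5}
\textup{(The range of the conformal minimum.)} If $M$ is orientable and $H\ge1$, the values $\M(X)$ of the conformal classes on $M$ form exactly the interval $[\M_*(M),0)$.
\end{stmt}

By [Ok1], a minimizing metric has constant Robin function and satisfies sharp logarithmic Hardy--Littlewood--Sobolev and Onofri inequalities. Theorem 1 therefore supplies such metrics on non-orientable surfaces as well. Other work on these metrics and on the underlying mean field equation includes [DJLW], [DS], [Gr], [LL].

\medskip\noindent\emph{Remark.} The linear order in Theorem 1 is also correct for large $\ell$. Indeed, [BS] gives surfaces with $H\to\infty$ and $\ell\ge c\log H$, and these have $\M(X)\ge-C\ell$ by (1.4). Orientability is needed in (1.3), since $\ell$ is unbounded on Klein bottles. For Riemann surfaces, (1.2) and (1.3) give $\M(X)<-\ell(X)/48$ whenever $\ell\le48c_0$ or $\ell>96C_0$. We expect this inequality to hold in the remaining bounded range too, but there we prove it only with $c_1$ in place of $1/48$. We have not computed $c_0$, $c_1$ or $C_0$.

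\head{Section 2. The Proof of Theorem 1.}

The proof uses a function $B$ of total integral $H$, and two kinds of test metric. If a fixed share of $B$ lies in the thick part of the surface, we use a spherical bubble, as in [DJLW]. Otherwise some long neck carries a definite amount of $B$, and we use a sphere stretched along that neck, as was done for tori in [DS], [Ok2]. A gradient bound makes all errors independent of the topology. Unless we say otherwise, $c,C>0$ and the constants in $O(\cdot)$ are absolute.

By a \emph{measure} we mean a probability measure $\nu=\rho\,dA$ with bounded density. Set
\[
N_X(\nu)=\int\rho\log\rho\,dA+4\pi\int m\,d\nu-4\pi\iint G\,d\nu\,d\nu+1+\log\pi.\tag{2.1}
\]
Morpurgo's formula [Ok3, Proposition 2.2] says that $N_X(\nu)=4\pi\M(\rho g)$ when $\rho$ is smooth and positive. By approximation, $N_X(\nu)$ does not depend on the choice of $g$ in the conformal class, and
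\[
N(X):=\inf_\nu N_X(\nu)=4\pi\M(X).
\]
By [Ok1, Theorem 1], on any closed connected surface with $N(X)<0$ the infimum is attained by a smooth positive density. So we only have to prove (1.2) and (1.3).

Write $v_{pq}=G(\cdot,p)-G(\cdot,q)$. Up to an additive constant, this function depends only on the conformal class.

\begin{stmt}{Proposition 2.1: Comparison of two surfaces}
Let $U$ be conformally embedded as an open set in both $X$ and $X'$. For $p,q\in U$, let $w$ be the harmonic function $v_{pq}-v'_{pq}$ on $U$, where primes refer to $X'$, and put $D(p,q)=w(p)-w(q)$. If $\nu$ has compact support in $U$, then
\[
N_X(\nu)=N_{X'}(\nu)+2\pi\iint D\,d\nu\,d\nu.
\]
\end{stmt}

\pf{Proposition 2.1} Choose metrics which agree near the support of $\nu$. There $D(p,q)=(m-m')(p)+(m-m')(q)-2(G-G')(p,q)$. Now apply (2.1).\qed

\medskip
Identify $S^2$ with $\mathbb C\cup\{\infty\}$, and write $z=e^{2\pi(y+ix)}$ with $x\in\R/\Z$.

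\begin{stmt}{Proposition 2.2: Radial measures on the sphere}
Let $\nu=\rho(y)\,dx\,dy$, where $\rho$ is positive and continuous on an interval and zero elsewhere. Define $t(u)$ by $\nu\{|z|^2\le t(u)\}=u$, and put $s=u(1-u)t'(u)/t(u)$. Then
\[
\begin{aligned}
N_{S^2}(\nu)&=\int\rho\log\rho\,dy+2\pi\iint|y-y'|\rho(y)\rho(y')\,dy\,dy'+1-\log4\pi\\
&=\int_0^1(s-1-\log s)\,du.
\end{aligned}\tag{2.2}
\]
\end{stmt}

\pf{Proposition 2.2} On the sphere, $G(z,w)=-\frac1{2\pi}\log|z-w|+k(z)+k(w)$ for some function $k$. So if $\nu$ has Euclidean density $f$ in the $z$-plane, (2.1) reads
\[
N_{S^2}(\nu)=\int\log f\,d\nu+2\iint\log|z-w|\,d\nu\,d\nu+1+\log\pi.
\]
Here $f=\rho/(4\pi^2|z|^2)$, and the angular mean of $\log|z-w|$ is $\log\max(|z|,|w|)$. This gives the first line. For the second, use $du=\rho\,dy$, $s=4\pi u(1-u)/\rho$, $\iint|y-y'|\rho\rho=2\int u(1-u)\,dy$ and $\int_0^1\log(u(1-u))\,du=-2$.\qed

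\begin{stmt}{Proposition 2.3: A universal gradient bound}
Let $v$ be harmonic on $|z|<r$, and suppose that
\[
\int_{\{t_1<v<t_2\}}|dv|^2\le t_2-t_1\qquad\text{for all }t_1<t_2.\tag{2.3}
\]
Then $|\nabla v(0)|\le C/r$. On any closed surface, the functions $v_{pq}$ satisfy \textup{(2.3)}.
\end{stmt}

\pf{Proposition 2.3} Write $v=\operatorname{Re}f$ with $f$ holomorphic. By Bloch's theorem the image of $f$ contains a disc of radius $R=cr|f'(0)|$. The area formula and (2.3) give $\pi R^2\le2R$. For the last statement, test the equation $\Delta v_{pq}=\delta_p-\delta_q$ against the truncation of $v_{pq}$ at the levels $t_1,t_2$.\qed

\medskip
Now define
\[
B=\frac12\Delta m+\frac1A-\frac K{4\pi},\qquad\text{so that}\qquad\int_MB\,dA=H
\]
by the Gauss--Bonnet theorem. (On a Riemann surface, $B\,dA$ is $H$ times the area element of the canonical metric; compare [Ok3, Proposition 2.3]. We do not need this.) Let $z$ be a conformal coordinate identifying $U\subset X$ with a plane domain, and write $g=e^\phi|dz|^2$. Choose $k$ on $U$ with $\Delta k=-1/A$. Then
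\[
\begin{aligned}
G(z,w)&=-\frac1{2\pi}\log|z-w|+k(z)+k(w)+F(z,w),\\
m(z)&=F(z,z)+2k(z)+\frac{\phi(z)}{4\pi},
\end{aligned}\tag{2.4}
\]
where $F$ is symmetric and harmonic in each variable. With $X'=S^2$ we have $D(z,w)=F(z,z)+F(w,w)-2F(z,w)$. Since $\Delta\phi=2K$,
\[
\Delta_zD(z,w)=\Delta\big(F(z,z)\big)=2B(z).\tag{2.5}
\]
If $U$ is a disc centered at $0$ and $\nu$ is radial, the mean value property gives
\[
N_X(\nu)=N_{S^2}(\nu)+4\pi\int\big(F(z,z)-F(0,0)\big)\,d\nu.\tag{2.6}
\]

\begin{stmt}{Proposition 2.4: The gain from a disc}
For each $b>0$ there is $c(b)>0$ such that the following holds on every $X$. If $Be^\phi\ge b$ at the origin of some conformal chart onto the unit disc, then $N(X)\le-c(b)$.
\end{stmt}

\pf{Proposition 2.4} Put $\tilde F(z,w)=F(z,w)-F(z,0)-F(0,w)+F(0,0)$. As a function of $z$, this vanishes at $0$ and differs by a constant from $v_{w0}(z)+\frac1{2\pi}\log|(z-w)/z|$. For $|w|\le1/2$, Proposition 2.3 bounds its gradient on $|z|=3/4$, and hence inside that circle. So $|\tilde F|\le C$ for $|z|,|w|\le1/2$. Since $\tilde F$ is harmonic in four real variables, interior estimates and (2.5) give $|\nabla(Be^\phi)|\le C$ for $|z|\le1/4$. After restricting and rescaling the chart, we may thus assume that $Be^\phi\ge b'$ on the closed unit disc, where $b'>0$ depends only on $b$.

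By (2.5) and (2.6), radial measures on this disc satisfy $N_X(\nu)\le N_{S^2}(\nu)-2\pi b'\int|z|^2d\nu$. Take $t(u)=\ep u/(1+\ep-u)$, and put $\Lambda=\log(1+1/\ep)$. Then $s=(1+\ep)(1-u)/(1+\ep-u)$, and
\[
N_{S^2}(\nu)=\ep-\ep^2\Lambda,\qquad\int|z|^2\,d\nu=\ep\big((1+\ep)\Lambda-1\big).
\]
Hence $N(X)\le\ep\,(1-2\pi b'(\Lambda-1))$. This is negative for an $\ep$ depending only on $b'$.\qed

\medskip
Since $\int B\,dA=H$, we already see that $N(X)<0$ whenever $M$ is not the sphere.

A \emph{neck of half-length $T$} is a conformal embedding of $(\R/\Z)\times(-T,T)$ in $X$, with coordinates $(x,y)$. The form $dy/2T$, extended by zero, is closed and has integer periods. Let $\alpha$ be its harmonic representative, and put $a=\int|\alpha|^2dA$. If the neck separates $X$ then $a=0$. Otherwise
\[
\ell(X)\le a\le\frac1{2T},\tag{2.7}
\]
and there is a harmonic map $\theta:X\to\R/a^{-1}\Z$ with $d\theta=\alpha/a$. The inner product of $\alpha$ with $dy/2T$ is $a$, so the flux $\int\partial_y\theta\,dx$ through each circle of the neck is $1$. For a function $f$ on $\R/a^{-1}\Z$, the form $f(\theta)d\theta$ is cohomologous to $(a\int f)\,d\theta$. Therefore
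\[
\int_Xf(\theta)|d\theta|^2\,dA=\int_0^{1/a}f(t)\,dt.\tag{2.8}
\]
In particular every real branch of $\theta$ satisfies (2.3).

Suppose that $v$ satisfies (2.3) and is harmonic on a cylinder $|y-y_0|<S$, with $S\ge2$. Its gradient is bounded for $|y-y_0|\le S-1$ by Proposition 2.3. Expanding in a Fourier series, we find that on the circle $y=y_0$,
\[
v=\bar v+O(e^{-S}),\qquad\partial_yv=I+O(e^{-S}),\qquad I=O(1),\tag{2.9}
\]
where $\bar v$ is the mean and $I$ the flux of $v$. For a branch of $\theta$ on the neck this gives
\[
\theta=y+\text{constant}+O(e^{|y|-T})\qquad\text{for }|y|\le T-2.\tag{2.10}
\]

To \emph{cut} the neck, slit $X$ along a circle $\Gamma=\{y=y_0\}$, continue each side as a half-infinite cylinder, and add two points at infinity. The resulting closed surface does not depend on $y_0$. It has two components if the neck separates, and one otherwise. The next formula is a uniform version of familiar asymptotics for degenerating surfaces; compare [W], [BMMS].

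\begin{stmt}{Proposition 2.5: Cutting a neck}
Let $Z=\{|y-y_0|<S\}$, $S\ge2$, lie in a non-separating neck. Let $X'$ be the cut surface, and let $h$ be a real branch of $\theta$ on $X\setminus\Gamma$. If $p,q\notin Z$ and $\nu(Z)=0$, then
\[
\begin{aligned}
D(p,q)&=-a\big(h(p)-h(q)\big)^2+O(e^{-S}),\\
N_X(\nu)&=N_{X'}(\nu)-4\pi a\Var_\nu(h)+O(e^{-S}).
\end{aligned}
\]
For a separating neck the same formulas hold without the terms involving $h$, provided that $p,q,\nu$ lie on one side and $X'$ is the corresponding component.
\end{stmt}

\pf{Proposition 2.5} Write $v=v_{pq}$ and $v'=v'_{pq}$. The slit surface $U$ has boundary circles $\Gamma^\pm$ with outer normals $\pm\partial_y$. For $f$ harmonic on $U$, Green's formula gives
\[
f(p)-f(q)=\int_{\partial U}(v'\partial_nf-f\partial_nv'),\tag{2.11}
\]
and likewise with $v$ in place of $v'$. Each of $\Gamma^\pm$ bounds a disc in $X'$ on which $v'$ is harmonic, so $v'$ has no flux through it. Let $J$ be the mean of $v'$ on $\Gamma^+$ minus its mean on $\Gamma^-$, and let $I$ be the flux of $v$ through $\Gamma$. Taking $f=v-v'$ and $f=h$ in (2.11), and using (2.9), we get
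\[
D(p,q)=IJ+O(e^{-S}),\qquad h(p)-h(q)=J+O(e^{-S}).
\]
The values of $h$ on $\Gamma^+$ exceed those on $\Gamma^-$ by $1/a$, while $v$, $dv$ and $dh$ agree. So (2.11) for $v$ and $f=h$ gives $h(p)-h(q)=-I/a$. As $I=O(1)$, the first formula follows, and Proposition 2.1 gives the second. In the separating case there is one boundary circle and $I=0$.\qed

\medskip
Suppose now that $p,q$ lie in the part $|y|\le T-2S$ of a neck. Cut at $y=T-S$, and then at $y=-T+S$. The second cut is separating, and leaves $p,q$ on the sphere with coordinate $e^{2\pi(y+ix)}$. By (2.10) and $2aT\le1$, the comparison of $X$ with this sphere has
\[
D(p,q)=-a\big(y(p)-y(q)\big)^2+O(e^{-S}).\tag{2.12}
\]

\begin{stmt}{Proposition 2.6: The gain from a neck}
There is an absolute constant $T_0$ such that the following hold for $T\ge T_0$.

\textup{(a)} If $X$ has a neck of half-length $T$ with $aT\ge1/24$, then $\M(X)<-a/48\le-\ell(X)/48$.

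\textup{(b)} If $X$ contains a conformal copy of the M\"obius band
\[
Q_T=\big((\R/\Z)\times(-T,T)\big)\big/\big((x,y)\sim(x+\tfrac12,-y)\big),
\]
then $N(X)\le N(\RP)/2<0$.
\end{stmt}

\pf{Proposition 2.6} (a) Put $\beta=\pi a/12$ and $\sigma=1+2\beta$, and consider
\[
\rho(y)=\frac\pi\sigma\operatorname{sech}^2\frac{2\pi y}\sigma.
\]
This density has variance $\sigma^2/48$. It has $s\equiv\sigma$, so the integrals in (2.2) give $\sigma-1-\log\sigma$. Restricting $\rho$ to $|y|\le T/2$ and normalizing changes these two quantities by $O(e^{-T})$. By Proposition 2.1 and (2.12) with $S=T/4$,
\[
N(X)\le\sigma-1-\log\sigma-\beta\sigma^2+O(e^{-T/4})\le-\beta-2\beta^2+O(e^{-T/4}).
\]
Since $\beta\ge c/T$, the right side is less than $-\beta$ for large $T$. Now use (2.7).

(b) The projective plane has just one conformal structure, the one point completion of $Q_\infty$. Fix a measure $\nu$ with compact support in $Q_\infty$ and $N_{\RP}(\nu)<\frac34N(\RP)$. Apply Proposition 2.5 to $\nu$ and the separating neck $T/2<y<T$.\qed

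\pf{(1.2)} On a long neck, take a cutoff $\eta(y)$ with $0\le\eta\le1$ and $|\eta''|\le C$, equal to $1$ for $|y|\le T-2S-1$ and to $0$ for $|y|\ge T-2S$. Fix $q$ with $y(q)=0$. By (2.5) and (2.12),
\[
\int\eta B\,dA=-\frac12\int\eta''D(\cdot,q)\,dx\,dy=a\int\eta\,dy+O(e^{-S}).
\]
Fix an absolute $S$ for which the error is at most $1/12$, and increase $T_0$ so that $T_0>2S+2$. Then
\[
\int\eta B\,dA\ge\frac16\qquad\text{implies}\qquad aT\ge\frac1{24}.\tag{2.13}
\]

Suppose that $\chi=\chi(M)<0$, and use the hyperbolic metric, which has area $2\pi|\chi|$. We apply the collar theorem [Bu, Chapter 4], on the orientable double cover if necessary. It gives an absolute $\ep>0$ such that the primitive closed geodesics shorter than $\ep$ are simple and have disjoint collars, each of which is a neck of half-length $T\ge T_0$ or a band $Q_T$ with $T\ge T_0$. If a band occurs, Proposition 2.6(b) applies. Otherwise there are at most $3|\chi|/2$ collars, with cutoffs $\eta_i$, and the injectivity radius has an absolute lower bound on the set $\{\sum\eta_i<1\}$. If $\int\eta_iB\,dA\ge1/6$ for some $i$, then (2.13) and Proposition 2.6(a) apply. If not, then
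\[
\int\Big(1-\sum\eta_i\Big)B\,dA\ge H-\frac{|\chi|}4>\frac{|\chi|}4.
\]
So $B\ge1/8\pi$ at some point of $\{\sum\eta_i<1\}$, and Proposition 2.4 gives $N(X)\le-c$.

If $\chi=0$, use the flat metric of area $1$, and note that $B\ge1$ somewhere. If no closed geodesic is shorter than a small absolute constant, Proposition 2.4 applies. Otherwise $X$ either contains $Q_{T_0}$, or is a flat neck of half-length $T\ge T_0$ with its two ends identified, in which case $a=1/2T$. So Proposition 2.6 applies. Finally, $\RP$ is covered by taking $c_0<|\M(\RP)|$.\qed

\pf{(1.3)} Since $\M(X)<0$, we may assume that $\ell=\ell(X)$ exceeds any given absolute constant. Tori have $\ell\le2/\sqrt3$, so we may use the hyperbolic metric. Let $\gamma$ be a shortest closed curve which is non-zero in $H_1(M;\Z/2)$, and let $L$ be its length. It is a simple non-separating geodesic. By the collar theorem and (2.7), $L$ is large when $\ell$ is. We will show that
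\[
\ell\le\frac{2L}\pi\qquad\text{and}\qquad N(X)\le C-\frac L4,\tag{2.14}
\]
which together give (1.3).

\smallskip\noindent\emph{Step 1: The collar of $\gamma$.} We follow the method of [BS]. Let $w$ be the largest width of an embedded open collar about $\gamma$. There is a simple geodesic arc of length $2w$ which meets $\gamma$ only at its ends, and does so orthogonally. It divides $\gamma$ into arcs of lengths $l_1\le l_2$, and closes them up to curves $\gamma_1,\gamma_2$ with $[\gamma_1]+[\gamma_2]=[\gamma]$ mod $2$. If $[\gamma_1]\ne0$, then $L/2+2w\ge L$, so $w\ge L/4\ge1$. If $[\gamma_1]=0$, the arc returns to the side of $\gamma$ from which it left, since otherwise $\gamma_1$ would have odd intersection number with $\gamma$. The geodesic homotopic to $\gamma_2$ then has length $L_2\ge L$. The formula for right-angled pentagons, in the pair of pants determined by $\gamma$ and the arc, gives $\sinh w\,\sinh(l_2/2)=\cosh(L_2/2)$. In both cases $\sinh w\ge1$. So the collar is a neck with $2T=(2/L)\arctan(\sinh w)\ge\pi/2L$, and (2.7) gives the first half of (2.14).

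\smallskip\noindent\emph{Step 2: A large thick region.} Put $R=L/3$. We find an open set $Y$, whose boundary is empty or is a closed curve of length at most $2R$, such that
\[
\inj(p)\ge\min\{R,d(p,\partial Y)\}\quad\text{for }p\in Y,\qquad\qquad\operatorname{area}(Y)\ge ce^R.\tag{2.15}
\]
If $\inj>R$ everywhere, take $Y=X$. Otherwise consider all geodesic loops of length $2\inj(p)\le2R$, where $p$ is the base point. They are simple and non-contractible. Being shorter than $L$, each divides $X$ into two sides of positive genus. These loops form a compact family, in which the areas of the sides vary continuously. Let $Y$ be a side of least area. If the first inequality of (2.15) failed at $p$, a loop of the family based at $p$ would lie in $Y$, and one of its sides would be smaller than $Y$.

For the second inequality it suffices to find $p\in Y$ with $d(p,\partial Y)\ge R$. Suppose there is none. Take a loop in $Y$ which is non-zero in $H_1(M;\Z/2)$ and subdivide it finely. Join the division points to $\partial Y$ by shortest paths, and join consecutive feet by arcs of $\partial Y$ of length at most $R$. Up to a multiple of $\partial Y$, this writes the loop mod $2$ as a sum of loops shorter than $3R=L$. All of these are null-homologous mod $2$, a contradiction.

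\smallskip\noindent\emph{Step 3: If $\inj(p)\ge2$ then $|\nabla m(p)|\le C$.} We have $G(\cdot,p)=A^{-1}\int v_{pq}\,dA(q)$. If $d(p',p)=1$, Proposition 2.3 gives $|\nabla v_{pq}(p')|\le C(1+1/d(p',q))$. As $A\ge4\pi$, it follows that $|\nabla G(\cdot,p)|\le C$ on the circle of radius $1$ about $p$. Use (2.4) in the Poincar\'e coordinate centered at $p$, with $k$ radial. The harmonic function $F(\cdot,0)$ has bounded gradient on this circle, and hence at its center. Since $k$ and $\phi$ are radial, $\nabla m(0)=2\nabla F(\cdot,0)(0)$.

\smallskip\noindent\emph{Step 4: Averaging.} Put $r=L/4$ and $Y'=\{p\in Y:d(p,\partial Y)\ge r+2\}$. For $p\in Y'$, let $\nu_p$ be normalized area on the embedded disc of radius $r$ about $p$. This disc has area $4\pi V$, where $V=\sinh^2(r/2)$. In the Poincar\'e coordinate, $t(u)=uV/(1+uV)$ and $s=(1-u)/(1+uV)$. Put $W=\int_0^1\log(1+uV)\,du$, so that $W\ge r-C$. Then $N_{S^2}(\nu_p)\le1+W$ and $\int(\phi-\phi(0))\,d\nu_p=2W$. Since $k$ is subharmonic, (2.4) and (2.6) give
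\[
N(X)\le1-W+4\pi\int\big(m(q)-m(p)\big)\,d\nu_p(q).
\]
Integrate the last term over $p\in Y'$. The pairs with $q\in Y'$ cancel by symmetry. By Step 3, the other pairs contribute at most $Cr\operatorname{area}(Y\setminus Y')$. The set $Y\setminus Y'$ is covered by $CL$ balls of radius $r+3$, so its area is at most $CLe^r$. By (2.15), $\operatorname{area}(Y')\ge ce^R$ for large $L$. The mean of the last term over $Y'$ is therefore at most $CL^2e^{r-R}\le C$. This proves (2.14), and with it Theorem 1.\qed

\head{Section 3. The Proof of Theorems 2 and 3.}

Both theorems need a lower bound for the mass of a surface with a long neck. We get it by showing that a minimizer cannot spread out along the neck. Write $\nu_E$ for the normalized restriction of $\nu$ to a set $E$.

\begin{stmt}{Proposition 3.1: Localization of minimizers}
Let $\nu$ minimize $N_X$.

\textup{(a)} If $\nu(E)=\lambda>0$, then $\lambda\big(N_X(\nu_E)-N(X)\big)\le-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$.

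\textup{(b)} If $f$ is Lipschitz, $f=1$ on $E_1$ and $f=0$ on $E_2$, then $\nu(E_1)\nu(E_2)\le\int|df|^2dA$.

\textup{(c)} For the map $\theta$ of a non-separating neck, there is a point $\theta_0$ such that
\[
\nu\{\dist(\theta,\theta_0)>S+10\}\le16/S\qquad\text{for all }S>0.
\]
\end{stmt}

\pf{Proposition 3.1} Partition $X$ into sets $E_i$ of measure $\lambda_i>0$, and put $\nu_i=\nu_{E_i}$. With $\mathcal E(\mu)=\iint G\,d\mu\,d\mu\ge0$, formula (2.1) gives
\[
N_X(\nu)=\sum\lambda_iN_X(\nu_i)+\sum\lambda_i\log\lambda_i+4\pi\sum_{i<j}\lambda_i\lambda_j\,\mathcal E(\nu_i-\nu_j).
\]
Also $N_X(\nu_i)\ge N(X)=N_X(\nu)$. With two sets this gives (a). With at most three sets it gives $4\pi\lambda_1\lambda_2\,\mathcal E(\nu_1-\nu_2)\le\log3$. Then (b) follows from the Cauchy--Schwarz inequality
\[
1=\Big(\int f\,d(\nu_1-\nu_2)\Big)^2\le\mathcal E(\nu_1-\nu_2)\int|df|^2\,dA.
\]

For (c), let $\bar\nu$ be the image of $\nu$ under $\theta$. It has no atoms. For an arc $I$ with $S$-neighborhood $I^S$, apply (b) and (2.8) to $f=\max\{0,1-\dist(\theta,I)/S\}$. We get
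\[
\bar\nu(I)\big(1-\bar\nu(I^S)\big)\le2/S.\tag{3.1}
\]
If every arc of length $20$ had measure less than $1/8$, an arc of measure $1/2$ would violate (3.1) with $S=20$. So some arc $I$ of length at most $20$ has $\bar\nu(I)\ge1/8$. Take its midpoint as $\theta_0$, and apply (3.1) again.\qed

\begin{stmt}{Proposition 3.2: Degeneration}
Suppose that $X$ has a neck of half-length $T$, and let $X_i'$ be the components of the cut surface. Then $N(X)\ge\min_iN(X_i')-o(1)$ as $T\to\infty$, uniformly in $X$.
\end{stmt}

\pf{Proposition 3.2} Let $\nu$ be a minimizer and put $S=T^{1/3}$. If the neck separates, it contains a cylinder $Z$ of half-length $S$ with $\nu(Z)\le2S/T$. By Proposition 3.1(b), the two components of $X\setminus Z$ have measures whose product is at most $1/2S$. So one of them, $E$, has measure $1-o(1)$. Apply Propositions 3.1(a) and 2.5 to $\nu_E$.

If the neck does not separate, put $E=\{\dist(\theta,\theta_0)\le S+10\}$, so that $\nu(E)=1-o(1)$. By (2.7) and (2.10), the neck contains a cylinder $Z$ of half-length $S$ disjoint from $E$. Cut along its central circle. The branch $h$ maps the two boundary circles onto intervals $[h_1,h_2]$ and $[h_1,h_2]+1/a$, neither of which meets $h(E)$. By the maximum principle, $h(E)\subset(h_2,h_1+1/a)$. This interval meets only one lift of the arc defining $E$, so $h$ oscillates by at most $2S+20$ on $E$. Thus $a\Var_{\nu_E}(h)\le CS^2/T=o(1)$, and we conclude as before.\qed

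\medskip
Cutting can be reversed. Given two points of a possibly disconnected surface, identify disjoint punctured discs about them with $(\R/\Z)\times(0,\infty)$, with coordinates $(x_j,y_j)$, $j=1,2$. Remove the two points and the sets $y_j>T$, and glue the boundary circles by $x_1=x_2$. We call this \emph{joining the points by a neck} of half-length $T$. On oriented surfaces we direct $x_1,x_2$ so that the orientations match.

\pf{Theorem 2} First take the torus $X_\tau=(\R/\Z)\times(\R/\tau\Z)$ with $\tau$ large. It has $\ell=a=1/\tau$ and $\theta=y$. Let $\nu=\rho\,dx\,dy$ be a minimizer. The flat metric has constant $m$, so up to a constant $N_{X_\tau}(\nu)$ is the minimum over $u$ of
\[
\int\rho\log\rho\,dA+\frac1{16\pi}\int|du|^2dA+\frac1A\int u\,dA-\int u\rho\,dA,
\]
attained at $u=8\pi\int G(\cdot,q)\,d\nu(q)$. Minimizing first in $\rho$, we see that $\rho=e^u/\int e^udA$, and that $u$ minimizes
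\[
\frac1{16\pi}\int|du|^2dA+\frac1A\int u\,dA-\log\int e^u\,dA.
\]
Lin and Lucia [LL] proved that on a rectangular torus, every minimizer of this functional depends on only one of the two coordinates. By Proposition 3.1(c), $\rho$ is not independent of $y$. Hence $\rho=\rho(y)$. After a translation, $\nu\{|y|\le S\}\ge9/10$ for an absolute $S$. Averaging $G$ in $x$ gives
\[
\log\rho(y)=\text{constant}-4\pi\Phi(y),\qquad\Phi(y)=\int\Big(d-\frac{d^2}\tau\Big)\rho(y')\,dy',
\]
where $d\le\tau/2$ is the distance from $y$ to $y'$ on the circle. The kernel is $1$-Lipschitz and lies between $d/2$ and $d$. So $\log\rho$ is $4\pi$-Lipschitz, which forces $\rho(0)\le C$. Also, for $|y|\le\tau/2$,
\[
\Phi(y)-\Phi(0)\ge\frac9{10}\cdot\frac{|y|}2-2S-\frac{|y|}{10}\ge\frac{|y|}4-2S.
\]
Thus $\rho(y)\le Ce^{-\pi|y|}$. As $\tau\to\infty$ these densities are precompact. Every limit is a positive probability density on $\R$ with $(\log\rho)''=-8\pi\rho$, hence a translate of $\pi\operatorname{sech}^2(2\pi y)$. With $E=\{|y|\le\tau/4\}$, dominated convergence gives $\Var_{\nu_E}(y)\to1/48$, and $1-\nu(E)$ is exponentially small. Cut at $y=\tau/2$. Propositions 3.1(a) and 2.5, and Morpurgo's inequality $N_{S^2}\ge0$, give
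\[
\M(X_\tau)\ge-\frac{1+o(1)}{48\tau}.\tag{3.2}
\]

Next, let $X$ be obtained by joining Riemann surfaces $X_1,X_2$ of positive genus by a neck of half-length $T$. By Proposition 3.2, $N(X)\ge\min N(X_i)-o(1)$. A harmonic form realizing $\ell(X)$ is exact on this separating neck, and has energy at most $\ell(X)/T$ on some piece of the neck of length $1$. Take its primitive of mean zero on that piece and cut it off there. By the Poincar\'e inequality we obtain closed forms on $X_1$ and $X_2$ of energy at most $(1+C/T)\ell(X)$. They have integer periods and are not both exact. So $\ell(X)\ge\min\ell(X_i)-o(1)$.

Joining $H$ copies of $X_\tau$ one after another by sufficiently long necks, we get a surface of genus $H$ which satisfies (3.2) and has $\ell\ge(1-o(1))/\tau$. For large $\tau$, (1.2) forces $\ell<48|\M|$ on this surface. The theorem follows.\qed

\medskip
For Theorem 3 we exclude degeneration by a strict inequality between topological types. This scheme is familiar from the Willmore problem [BK] and from eigenvalue optimization [P], [MS].

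\begin{stmt}{Proposition 3.3: Handles and cross-caps}
For every $X'$ there is a conformal structure $X$ on the connected sum of $X'$ with $\RP$ such that $N(X)<N(X')$. If $X'$ is orientable, the same holds for the connected sum with a torus.
\end{stmt}

\pf{Proposition 3.3} Here constants may depend on $X'$. Let $\nu'$ be a smooth positive minimizer on $X'$. By (2.1), deleting a set of small measure $\delta$ and normalizing changes $N_{X'}(\nu')$ by $O(\delta)$.

\smallskip\noindent\emph{Handles.} Join two points of $X'$ by a neck of half-length $T$. Fix a closed form $\omega$ on the twice punctured surface which equals $dx_j$ near the punctures. It exists because the two residues are opposite. On $X$ it has energy $2T+O(1)$, and $|\int\alpha\wedge\omega|=1$. Hence $a\ge1/(2T+C)$. Let $\nu$ be the normalized restriction of $\nu'$ to the complement of the sets $y_j>T/2$. By (2.10), $h-y_1$ has bounded oscillation on $2\le y_1<T$. So the values of $h$ on two fixed bands, chosen far enough apart, differ by at least $1$, and $\Var_\nu(h)\ge c$. Proposition 2.5 gives
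\[
N(X)\le N(X')-c/T+O(e^{-T/2}),
\]
which is less than $N(X')$ for large $T$.

\smallskip\noindent\emph{Cross-caps.} In a chart $|z|<1$, remove the disc $|z|<\ep$, and call the remaining surface $U$. Form $X$ by identifying $z$ with $-z$ on $\partial U$. Take $p,q$ outside $|z|<4\ep$, and write $v=v_{pq}$, $v'=v'_{pq}$ and $w=v-v'$. For functions on $\partial U$, let $\langle\cdot,\cdot\rangle$ be the Dirichlet product of their harmonic extensions to the removed disc, with seminorm $\|\cdot\|$. Then $\int_{\partial U}f\partial_nv'=-\langle f,v'\rangle$. Under $z\mapsto-z$ on $\partial U$, the function $v$ is even and $\partial_nv$ is odd. Hence
\[
0=\int_{\partial U}v\,\partial_nv=-\|v'\|^2-\langle w,v'\rangle+\int_{\partial U}v'\partial_nw+\int_U|dw|^2.
\]
Together with (2.11) for $f=w$, this gives
\[
D(p,q)=\|v'\|^2+2\langle w,v'\rangle-\int_U|dw|^2.
\]
Fourier expansion on $\ep<|z|<1$ shows that $\int_U|dw|^2\ge\frac12\|w\|^2$ for small $\ep$. Split the boundary values into odd and even parts, which are orthogonal. Since $w_{\rm odd}=-v'_{\rm odd}$,
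\[
D(p,q)\le-\|v'_{\rm odd}\|^2+3\|v'_{\rm even}\|^2\le-\pi\ep^2|\nabla v'(0)|^2+C\ep^4\big(|p|^{-4}+|q|^{-4}\big).
\]
Here $|p|$ means $|z(p)|$ in the chart and $1$ outside it. In the last step we used $|\nabla^2v'|\le C(|p|^{-2}+|q|^{-2})$ on the removed disc. When $|p|<1/2<|q|$ we have $|\nabla v'(0)|\ge(2\pi|p|)^{-1}-C$. Apply Proposition 2.1 to the normalized restriction of $\nu'$ to the complement of $|z|<4\ep$. The result is
\[
N(X)\le N(X')-c\,\ep^2\log(1/\ep)+C\ep^2,
\]
which is less than $N(X')$ for small $\ep$.\qed

\pf{Theorem 3 and Corollary 5} First, $N(X)$ is continuous under smooth convergence of metrics $g_j\to g$. Indeed, by the usual parametrix construction the functions $G_{g_j}+\frac1{2\pi}\log d_{g_j}$ converge uniformly on $M\times M$ to the corresponding function for $g$. Also $d_{g_j}/d_g\to1$ and $dA_j/dA\to1$ uniformly. So (2.1) converges uniformly in $\nu$.

We use induction on $2H$. The sphere is covered by Morpurgo's theorem. Suppose that the minimum is attained on all surfaces with smaller $H$ than $M$, and that $M=M'\#M''$ with $M''\ne S^2$. If $M$ is orientable, it is obtained from $M'$ by adding handles. Otherwise it is obtained by adding cross-caps. Applying Proposition 3.3 to a minimizer at each stage, we get
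\[
\M_*(M)<\M_*(M').\tag{3.3}
\]

Now take $X_j$ with $\M(X_j)\to\M_*(M)$, and represent each by a metric of constant curvature and area $1$. Suppose that the injectivity radii tend to zero along a subsequence. Then $\chi(M)\le0$. As in the proof of (1.2), the $X_j$ contain necks with non-contractible core and half-length tending to infinity. (For a one-sided geodesic, use its collar with the geodesic removed.) Each component of the cut surface is one of the finitely many types $M'$ in (3.3). This contradicts Proposition 3.2. So the injectivity radii are bounded below. By the compactness theorem of Mumford and Cheeger, a subsequence of the metrics converges smoothly modulo diffeomorphisms. The limit class $X$ has $\M(X)=\M_*(M)$, and contains a smooth minimizer by Theorem 1. This proves Theorem 3.

The space of metrics on $M$ is connected, so the values $\M(X)$ form an interval. Theorems 1, 2 and 3 identify its endpoints, which proves Corollary 5.\qed

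\head{Section 4. The Proof of Theorem 4.}

On an open Riemann surface, Suita's inequality bounds the Robin constant from below in terms of the Bergman kernel. Following an idea of Ohsawa, it was proved by $L^2$ extension in [Bl], [GZ]. We prove an analog on closed surfaces, using an auxiliary line bundle, and integrate it by the Riemann--Roch theorem. The next statement is a special case of [GZ, Theorem 2.1], with $A=0$, $c_A\equiv1$ and $a\equiv1/\delta$ in the notation used there.

\begin{stmt}{Theorem 4.1 [GZ]}
Let $\Sigma$ be a compact Riemann surface, $P\subset\Sigma$ a finite set, and $\mathcal L$ a holomorphic line bundle with a smooth metric $e^{-\varphi}$. Let $\Psi<0$ be smooth off $P$, with $\Psi=\log|z|^2-c_p+o(1)$ in a coordinate $z=x+iy$ centered at each $p\in P$. Suppose that $\delta>0$, and that off $P$,
\[
i\partial\bar\partial(\varphi+\Psi)\ge0,\qquad i\partial\bar\partial\big(\varphi+(1+\delta)\Psi\big)\ge0.
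\]
Then for each $p\in P$ there is an $\mathcal L$-valued holomorphic $1$-form $f\,dz$ with $|f|^2e^{-\varphi}=1$ at $p$ and
\[
\int_\Sigma|f|^2e^{-\varphi}\,dx\,dy\le\pi(1+1/\delta)\,e^{c_p}.
\]
\end{stmt}

\begin{stmt}{Proposition 4.2: An exponential bound for the Robin constant}
If $g$ has area $1$, then for every integer $n\ge3$,
\[
\int_Me^{-4\pi m}\,dA\le\frac{\pi n(n+H-1)}{n-2}.
\]
\end{stmt}

\pf{Proposition 4.2} Fix $p\in M$ and an integer $j\ge1$. Put $\kappa=4\pi j$ and $G_p=G(\cdot,p)$. The function $e^{-\kappa G_p}$ is smooth, and there is a smooth solution of
\[
\Delta u=e^{-\kappa(G_p+u)}-1.
\]
To find it, minimize $\frac12\int|du|^2dA+\kappa^{-1}\log\int e^{-\kappa(G_p+u)}dA$ over functions of mean zero, and add a constant. This functional is convex, and it is coercive because its second term is non-negative by Jensen's inequality.

Put $\psi=G_p+u$ and $\sigma=e^{-\kappa\psi}$. Then $\int\sigma\,dA=1$, and $\Delta\psi=\sigma-2$ away from $p$. At a minimum of $\psi$ we have $\sigma\le2$, so $\psi>-1/\kappa$ everywhere. Moreover, since $\sigma=1+\Delta u$,
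\[
u(p)+\int|du|^2\,dA=\int\psi\sigma\,dA=-\frac1\kappa\int\sigma\log\sigma\,dA\le0.
\]
So $u(p)\le0$. Set $\Psi=-4\pi\psi-1/j$, and take a coordinate in which $g=|dz|^2$ at $p$. Then
\[
\Psi<0,\qquad c_p\le4\pi m(p)+\frac1j,\qquad\frac i{2\pi}\partial\bar\partial\Psi=(\sigma-2)\,dA\ge-2\,dA\quad\text{off }p.
\]

Suppose that $M$ is orientable. Take $\mathcal L$ of degree $n$, with a metric such that $\frac i{2\pi}\partial\bar\partial\varphi=n\,dA$. Let $b$ be the sum of the squared pointwise norms of an orthonormal basis of the $\mathcal L$-valued holomorphic $1$-forms. Thus $b(p)$ is the largest squared norm at $p$ of a form of $L^2$ norm $1$. Apply Theorem 4.1 with $1+\delta=n/2$, and let $j\to\infty$. We get
\[
b(p)\ge\frac{n-2}{\pi n}\,e^{-4\pi m(p)}.\tag{4.1}
\]
By the Riemann--Roch theorem $\int b\,dA=n+H-1$, and the proposition follows.

If $M$ is not orientable, pull $g$ and $\Psi$ back to the orientable double cover, which has area $2$ and genus $2H-1$. Let $P$ consist of the two points over $p$, and let $\mathcal L$ have degree $2n$ and curvature $n\,dA$. Then (4.1) holds at both points, and $\int b\,dA=2(n+H-1)$. The conclusion is the same.\qed

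\pf{Theorem 4} Scale $g$ to have area $1$. By (1.1), Jensen's inequality and Proposition 4.2 with $n=k+2$,
\[
4\pi\M(g)\ge1-\log\Big(k+H+3+\frac{2H+2}k\Big).
\]
For $k=\lceil\sqrt{2H+2}\,\rceil$, the argument of the logarithm is at most $H+4+2\sqrt{2H+2}$. This is less than $(\sqrt{H+1}+2)^2$, which proves (1.4).

For the upper bound we use random hyperbolic surfaces, in the way that Naud [N] does for the determinant of $\Delta$. Consider the Weil--Petersson probability measure in genus $H\to\infty$. Mirzakhani [Mi] proved that for small fixed $\ep$, the systole is less than $\ep$ with probability $O(\ep^2)$. She also proved that $\lambda_1$ exceeds a positive constant with probability tending to $1$. By [Mi] and [Mon], there are $r_H\to\infty$ such that the proportion of the area on which $\inj<r_H$ tends to $0$ in probability. So we can fix $\ep\in(0,1/4)$ and choose a hyperbolic metric $g_H$ in each large genus, with systole and $\lambda_1$ at least $\ep$, for which this proportion tends to $0$.

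Let $e_t$ be the heat kernel of $g_H$, and let $e_t^0$ be the diagonal value of the heat kernel of the hyperbolic plane. The Green's function of that plane is $-\frac1{2\pi}\log\tanh(d/2)$, so
\[
m(p)=\frac{\log4}{4\pi}+\int_0^\infty\Big(e_t(p,p)-\frac1A-e_t^0\Big)\,dt.
\]
The difference $e_t(p,p)-e_t^0$ is a sum over the non-trivial deck transformations. At most $C_\ep e^r$ of these move a given lift of $p$ by less than $r$, and none moves it by less than $\ep$. By the Gaussian decay of the heat kernel, the difference is bounded uniformly in $p$, $H$ and $t\le1$. For fixed $t$ it tends to $0$ as $\inj(p)\to\infty$. For $t\ge1$, the spectral gap gives $0\le e_t(p,p)-1/A\le C_\ep e^{-\ep t}$, and also $e^0_t\le Ce^{-t/4}$. By dominated convergence, the mean of $m$ tends to $(\log4)/4\pi$. Since $A=4\pi(H-1)$, formula (1.1) gives
\[
4\pi\M(g_H)=1-\log H+o(1).
\]
This settles the orientable case. A non-orientable $M$ has an orientable connected summand of genus at least $H-1$, so its upper bound follows from Theorem 3.\qed

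\end{document}
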